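\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathrm{P}}

\title{A short proof of the sequential rejection principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sequential rejection principle of Goeman and Solari derives strong
familywise error control from a monotonicity condition and a bound for a
single step. We prove it in four sentences, for any number of hypotheses,
by following one hypothesis: the first to be rejected in error. The proof
needs neither probability bounds for the intermediate steps nor a convergence
theorem. The idea is classical for step-down tests and the original proof is
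already short, so the simplification is a modest one. We also show that, with
infinitely many hypotheses, the principle is false if the null set in the
monotonicity condition may depend on the pair of collections compared.
\end{abstract}

\section{Introduction}

Many multiple testing procedures work in rounds, using the rejections of one
round to relax the tests of the next. The best known is that of
\citet{Holm1979}. \citet{Goeman2010} identified two conditions under which
any such procedure controls the familywise error, and showed that closed
testing, partitioning, gatekeeping and resampling-based step-down methods
satisfy them. Their result, the \emph{sequential rejection principle}, allows
logical relationships between the hypotheses, and allows the hypotheses to be
infinite in number.

The original proof uses induction to bound the probability of an error within
any finite number of steps, and then passes to the limit by dominated
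convergence. Later work has treated related settings.
\citet[Theorem~4.3]{Roquain2011} gives a version for finitely many hypotheses.
\citet[Theorem~2.1]{Bartroff2016} extend the finite case to streaming data,
again by induction, and \citet{Loper2022} also give an inductive proof of the
finite case. \citet[supplementary material]{Picard2018} treat a particular
step-down procedure for a continuum of hypotheses, carrying out both the
induction and the limit on one event of high probability.

This note proves the general principle directly. A true hypothesis that is
rejected first would also have been rejected in a single step, had all the
false hypotheses been removed beforehand, and the probability of that is
bounded by assumption. The device of looking at the first false rejection is
borrowed. It is the standard way to justify Holm's procedure, and
\citet{Romano2005} use it for step-down tests with monotone critical values.
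We observe that it suffices for the abstract principle as well, without test
statistics and without any restriction on the number of hypotheses.

Section~\ref{sec:principle} contains the statement and its complete proof.
Section~\ref{sec:comparison} compares the proof with the earlier ones. The
counterexample concerning null sets, which the proof does not use, is in
Appendix~\ref{app}.

\section{Sequential rejection}\label{sec:principle}

We use the setting of \citet{Goeman2010}. Let $\PP_M$, $M\in\MM$, be
probability measures on an outcome space $\Omega$, and let $\cH$ be a
collection, of any cardinality, of null hypotheses $H\subsetneq\MM$. The
hypotheses that are false under $M$ form the collection
$\cF(M)=\{H\in\cH: M\notin H\}$. ``Almost surely'' means with
$\PP_M$-probability one for each $M$. The two sets of outcomes whose
probabilities appear in Theorem~\ref{thm} are understood to be measurable.

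\subsection{The principle}

A procedure is specified by a random \emph{successor function}
$\cN:2^{\cH}\to2^{\cH}$, where $\cN(\cR)$ lists the hypotheses to be rejected
once those in $\cR$ have been. The rejections after $i$ steps, and the final
rejections, are
\begin{equation}\label{eq:procedure}
\cR_0=\varnothing,\qquad
\cR_{i+1}=\cR_i\cup\cN(\cR_i),\qquad
\cR_\infty=\bigcup_{i\geq0}\cR_i .
\end{equation}

\begin{theorem}[Sequential rejection principle; Goeman and Solari]\label{thm}
Assume the monotonicity condition that, almost surely,
\begin{equation}\label{eq:mono}
\cN(\cR)\subseteq\cN(\cS)\cup\cS
\qquad\text{whenever }\cR\subseteq\cS\subsetneq\cH,
\end{equation}
and the single-step condition that
\begin{equation}\label{eq:single}
\PP_M\bigl(\cN(\cF(M))\subseteq\cF(M)\bigr)\geq1-\alpha
\qquad\text{for all }M\in\MM.
\end{equation}
Then $\PP_M\bigl(\cR_\infty\subseteq\cF(M)\bigr)\geq1-\alpha$ for all
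$M\in\MM$.
\end{theorem}

The single-step condition concerns an ideal step, taken by someone who knows
$\cF(M)$ and has rejected exactly those hypotheses. Until it first errs, the
actual procedure has rejected no more than this person has. Monotonicity then
turns its first error into an error of the ideal step.

\begin{proof}
Fix $M$ and an outcome at which \eqref{eq:mono} holds, and write
$\cF=\cF(M)$. If the procedure ever rejects a true hypothesis, let $H$ be one
that it rejects earliest, say at step $i+1$. Then
$\cR_i\subseteq\cF\subsetneq\cH$, so \eqref{eq:mono} gives
\[
H\in\cN(\cR_i)\setminus\cF\subseteq\cN(\cF)\setminus\cF .
\]
By \eqref{eq:single}, the last collection is nonempty with probability at
most $\alpha$.
\end{proof}

The words ``almost surely'' in the theorem deserve a comment.
\citet{Goeman2010} place them after the quantifier over $\cR$ and $\cS$,
which could be read as permitting a separate null set for each pair. For
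finite $\cH$, or if \eqref{eq:mono} holds at every outcome, the two readings
agree. For infinite $\cH$ the theorem is false under the pairwise reading, as
Appendix~\ref{app} shows. The reason is that monotonicity has to be applied to
the \emph{random} pair $(\cR_i,\cF)$. The original proof applies it to this
pair, and ours applies it to no other, so no generality has been lost. In
particular, our proof also covers the pairwise reading when each $\cR_i$ takes
only countably many values, since only countably many null sets then need to
be discarded.

\subsection{The proof in terms of critical values}

In most applications $H$ has a test statistic $S_H$ and possibly random
critical values $c_H(\cR)$, and
\[
\cN(\cR)=\{H\in\cH\setminus\cR: S_H\geq c_H(\cR)\}.
\]
Condition \eqref{eq:mono} holds if $c_H(\cR)\geq c_H(\cS)$ whenever
$\cR\subseteq\cS$ and $H\notin\cS$. The proof then amounts to the
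inequalities
\[
S_H\geq c_H(\cR_i)\geq c_H(\cF)
\]
for the first true hypothesis rejected. This is the argument of
\citet{Romano2005}, with critical values that may differ between hypotheses.

\section{Comparison with earlier proofs}\label{sec:comparison}

The proof of \citet{Goeman2010} has three stages. It shows by induction that
$\cR_i\subseteq\cF$ for all $i$ on the event $\{\cN(\cF)\subseteq\cF\}$. It
deduces a probability bound for each $i$. Finally, it takes the limit of
these bounds. In the proof above, the first stage is reduced to the choice of
one hypothesis and the other two disappear: a hypothesis in $\cR_\infty$ has
been rejected at some finite step, so there is no limit to take. Probability
enters once, in the last sentence, and the sets $\{\cR_i\subseteq\cF\}$ need
not even be measurable.

The gain over the later arguments is smaller. \citet{Bartroff2016} need no
convergence theorem because their procedures terminate, and
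\citet{Picard2018} already avoid one for their particular procedure. The
proof above covers the general statement and replaces their base case and
inductive step by a single inclusion. Choosing a least counterexample is,
however, logically equivalent to induction, so relative to these two arguments
we claim a shorter presentation and no new mechanism. All of them express a
familiar fact of fixed-point theory \citep[compare][]{Tarski1955}: the iterates
of a monotone map, started from the least element, stay below every element
that the map does not increase.

What remains is one use each of monotonicity, the single-step condition and
the existence of an earliest error. None of the three can be dropped. To see
this, let $\MM=\{0,1\}$ and $\cH=\{\{0\},\{1\}\}$, so that exactly one
hypothesis is true in each model. Each of the following nonrandom procedures
rejects both hypotheses.
\begin{enumerate}
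\item Let $\cN(\varnothing)=\cH$ and $\cN(\cR)=\varnothing$ otherwise. Then
\eqref{eq:single} holds with $\alpha=0$, but \eqref{eq:mono} fails.
\item Let $\cN(\cR)=\cH$ for all $\cR$. Then \eqref{eq:mono} holds, but
\eqref{eq:single} fails for every $\alpha<1$.
\item Let $\cN(\cR)=\cR$, which satisfies both conditions with $\alpha=0$.
The recursion \eqref{eq:procedure} can be written as
$\cR_t=\bigcup_{s<t}\cN(\cR_s)$. If the steps are indexed by $[0,\infty)$
instead of the nonnegative integers, this is solved by $\cR_0=\varnothing$
and $\cR_t=\cH$ for $t>0$. There is no earliest error.
\end{enumerate}

\section{Discussion}

We know of no shorter proof of the full principle. The examples above explain
why little room is left, although they do not establish that the proof is the
shortest possible.

Because it follows one hypothesis at one outcome, the proof is insensitive to
the way the steps are scheduled. Let $t$ range over any well-ordered set, and
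suppose only that $\cR_t\subseteq\bigcup_{s<t}\cN(\cR_s)$ for each $t$. If $t$
is least such that $\cR_t$ contains a true hypothesis $H$, then
$H\in\cN(\cR_s)$ for some $s<t$, and $\cR_s\subseteq\cF$. As before,
$H\in\cN(\cF)\setminus\cF$ wherever \eqref{eq:mono} holds. Rejections may
therefore be postponed in any data-dependent way, and the procedure may be
continued transfinitely beyond $\cR_\infty$. Under $\PP_M$, all errors of all
such schedules are confined to one event of probability at most $\alpha$.

\appendix

\section{One null set for each pair? A counterexample}\label{app}

We construct a procedure for countably many hypotheses that satisfies the
inclusion in \eqref{eq:mono} almost surely for each fixed pair
$\cR\subseteq\cS$, satisfies \eqref{eq:single} with $\alpha=0$, and has
familywise error one.

Let $\MM=\{0,1,2,\ldots\}$ and $\cH=\{H_0,H_1,\ldots\}$ with $H_j=\{j\}$, so
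that $H_M$ is the only true hypothesis under $M$. The data are binary variables
$X_1,X_2,\ldots$. Under $\PP_M$, the $X_j$ with $j\neq M$ are independent fair
coin tosses, and $X_M=0$ if $M\geq1$. Put $\cA=\{H_j: j\geq1,\ X_j=1\}$ and
\[
\cN(\cR)=
\begin{cases}
\cA\cup\{H_0\}, & \text{if }\cR=\cA,\\
\cA, & \text{otherwise.}
\end{cases}
\]
This function is jointly Borel measurable in the data and $\cR$ for the
product topologies.

For each fixed $\cR$, the event $\{\cA=\cR\}$ is either empty or prescribes
infinitely many fair coin tosses, so $\cN(\cR)=\cA$ almost surely. Hence
$\cN(\cR)=\cN(\cS)$ almost surely for each fixed pair, which gives pairwise
monotonicity. Likewise $\cN(\cF(M))=\cA$ almost surely. Since $H_M\notin\cA$
under $\PP_M$, condition \eqref{eq:single} holds with $\alpha=0$.

Nevertheless, $\cR_1=\cN(\varnothing)=\cA$ almost surely, and so
$\cR_2=\cA\cup\{H_0\}$. Under $\PP_0$, the true hypothesis $H_0$ is rejected
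with probability one. The first step has selected the one collection at which
$\cN$ misbehaves for the observed data. This cannot happen with monotone
nonrandom critical values, or with the permutation critical values of
\citet{Goeman2010}, which are monotone at every outcome.

\end{document}
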